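\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\oG}{\overline G}
\newcommand{\oB}{\overline B}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[TC of unordered configurations on the sphere]{Topological complexity of odd unordered configuration spaces of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

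\begin{abstract}
We prove that the space of $n$ unordered points on the $2$-sphere has topological complexity $2n-2$ for every odd $n\ge5$. More generally, its $r$-th sequential topological complexity is $rn-2$. This extends the theorem of Bianchi and Recio-Mitter on unordered configuration spaces of surfaces to a case which their methods exclude. The value is one more than for ordered configurations.
\end{abstract}

\maketitle

\section{Introduction}

The topological complexity $\TC(X)$, defined by Farber \cite{Far}, counts the continuous rules needed to plan a motion between any two points of a space $X$. Rudyak's sequential version $\TC_r(X)$ \cite{Rud} concerns motions through $r$ prescribed points, and $\TC_2=\TC$. We use the reduced convention, in which a point has complexity $0$.

Collision-free motion of $n$ robots on a surface $S$ is modelled by the configuration space $F(S,n)$ of $n$ distinct ordered points. If the robots are interchangeable, the model is the unordered configuration space $C(S,n)=F(S,n)/\mathfrak S_n$.

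For closed orientable surfaces the ordered problem was solved by Cohen and Farber \cite{CF} for $r=2$, and by Gonz\'alez and Guti\'errez \cite{GG} for all $r$. For the sphere their answer is
\[
\TC_r(F(S^2,n))=rn-3\qquad(n\ge3).
\]

The unordered problem was taken up by Bianchi and Recio-Mitter \cite{BR}. Their main theorem computes $\TC(C(S,n))$ for punctured surfaces other than the disc and the M\"obius band. For closed $S$ it gives $2n\le\TC(C(S,n))\le 2n+2$, provided that $S$ is neither the sphere nor the projective plane. The proviso comes from their main tool, a lower bound of Grant, Lupton and Oprea \cite{GLO} for aspherical spaces. For $n\ge3$ the space $C(S^2,n)$ is not aspherical and its fundamental group has torsion. Its dimension gives $\TC_r\le rn$, and we know of no published exact value for $n\ge4$.

Here we settle the case of the sphere with an odd number of points. The result combines Theorems \ref{thm:lower}, \ref{thm:upper}, \ref{thm:five} and \ref{thm:three}.

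\begin{thm}\label{thm:main}
Let $r\ge2$.
\begin{itemize}
\item If $n\ge5$ is odd, then
\[\TC_r(C(S^2,n))=rn-2.\]
In particular $\TC(C(S^2,n))=2n-2$.
\item For three points,
\[\TC_r(C(S^2,3))=3r-1.\]
\end{itemize}
\end{thm}

\begin{rem}
It is observed in \cite{BR} that the results there leave room for ordered and unordered configuration spaces of a surface always to have the same topological complexity. On the sphere this fails for two points, where the spaces are equivalent to $S^2$ and $\RP^2$. Theorem \ref{thm:main} shows that it fails for every odd $n\ge3$.
\end{rem}

The lower bound exploits rotations whose order divides $n-1$. Such a rotation can fix a configuration containing the north pole and one containing the south pole, while no path of fixed configurations joins the two. We turn this into a non-zero product of two classes. One comes from the braid group and is built from the Burau representation. The other has degree three and comes from the universal cover. For the upper bound we find motion planners over two finite coverings of coprime degrees. On one of them a circle action saves one rule, and a second is saved because the remaining obstruction is divisible by two.

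Several ingredients are adapted from earlier work. Testing with a pair of subgroups follows \cite{GLO}, and grouping points into clusters follows \cite{BR}. Separating off the points with non-trivial isotropy is in the spirit of Dranishnikov's work on hyperbolic groups \cite{Dra}. Proposition \ref{prop:burau} uses the classical vanishing argument for non-resonant local systems; see \cite{Koh}. Upper bounds from group actions are due to Grant \cite{Gra}. Coverings of coprime degrees were used by Callegaro and Salvetti \cite{CS} to compute a Schwarz genus. The lower bound for $n=3$ is a lens space calculation of the kind in \cite{FG}.

\section{Topological complexity and joins}

Let $X$ be a path-connected space of CW type with fundamental group $G$. Let $\cP\to X^r$ be the fibration whose fibre over $(x_1,\dots,x_r)$ consists of the $r$-tuples of paths from a common point to the $x_i$. A section over $V\subset X^r$ amounts to homotopies between the $r$ projections $V\to X$.

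\begin{defn}
$\TC_r(X)$ is the least $k$ such that $X^r$ is a union of $k+1$ open sets over each of which $\cP$ has a section.
\end{defn}

By a theorem of Schwarz \cite{Sch}, $\TC_r(X)<k$ if and only if the $k$-fold fibrewise join $\cP^{*k}$ has a section.

Taking path components of the fibres of $\cP$ gives a covering $\cO\to X^r$ with fibre $\Omega=G^r/\Delta$, where $\Delta$ is the diagonal. An element of $G^r$ which fixes a point of $\Omega$ has conjugate coordinates. For $r=2$ we identify $\Omega$ with $G$, on which $(\gamma_1,\gamma_2)$ acts by $g\mapsto\gamma_2g\gamma_1^{-1}$. The fibre of $\cO^{*k}$ is the $k$-fold join $J_k(\Omega)$, a $(k-2)$-connected simplicial complex of dimension $k-1$.

If a group $\Lambda$ acts on a complex $J$, we write $\Sing J$ for the set of points with non-trivial stabilizer and $H^*_\Lambda(J;M)$ for Borel cohomology. A class in $H^*(\Lambda;M)$ \emph{vanishes on $J$} if its image in $H^*_\Lambda(J;M)$ is zero. The cells outside $\Sing J$ are permuted freely, so
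\begin{equation}\label{eq:dim}
H^j_\Lambda(J,\Sing J;M)=0\quad\text{if all cells outside $\Sing J$ have dimension $<j$.}
\end{equation}

We need four standard tools.

\begin{lem}\label{lem:lift}
Suppose that $\pi_2(X)=0$ and $k\ge3$. Over a complex of dimension at most $k+1$, every section of $\cO^{*k}$ lifts to $\cP^{*k}$.
\end{lem}
\begin{proof}
The components of a fibre of $\cP$ are simply connected, so its map to $\Omega$ is $2$-connected. The $k$-fold join of this map is therefore $(k+1)$-connected.
\end{proof}

\begin{lem}\label{lem:inv}
Let a compact Lie group $L$ act on $X$, and let $B\to X^r$ be an equivariant map from an $L$-CW complex. Suppose that $X^H$ is path-connected for every stabilizer $H$ of a point of $B$. If $\dim B/L<k$, then $\cP^{*k}$ and $\cO^{*k}$ have invariant sections over $B$. If $\dim B/L<k-1$, these are unique up to invariant homotopy.
\end{lem}
\begin{proof}
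Over a point with stabilizer $H$, the $H$-fixed part of the fibre of $\cP$ or $\cO$ is non-empty. Its $k$-fold join is $(k-2)$-connected, so sections and homotopies extend cell by cell.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $E\to B$ be a fibration with $(k-2)$-connected fibre, where $B$ is connected and homotopy equivalent to a finite complex of dimension at most $2k-3$. If $E$ has sections over two finite coverings of $B$ of coprime degrees, then it has a section.
\end{lem}
\begin{proof}
The fibration has a natural Euler class $e$ in twisted stable cohomotopy, which vanishes if there is a section. In the stated range the converse holds \cite[Section 3]{KW}. If $p$ is one of the coverings, the transfer gives $p_!(1)\,e=p_!p^*e=0$. Here $p_!(1)\in\pi^0_s(B_+)$ has augmentation $\deg p$. Thus $e$ is annihilated by an element of augmentation $1$. The augmentation ideal is nilpotent, so this element is a unit and $e=0$.
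\end{proof}

The last tool is the equivariant form of a theorem of Andreotti and Frankel \cite{AF}.

\begin{lem}\label{lem:stein}
Let $V$ be a smooth closed invariant subvariety of a unitary representation of a compact Lie group $L$. Then $V$ is $L$-homotopy equivalent to a finite $L$-CW complex $V'$ with $\dim V'\le\dim_\C V$. If $L$ is finite, $V'$ can be taken simplicial, with $\dim (V')^H\le\dim_\C V^H$ for all $H\subset L$.
\end{lem}
\begin{proof}
The squared norm on $V$ is invariant, proper and strictly plurisubharmonic, and has finitely many critical values. A small invariant perturbation on a compact set makes its critical orbits non-degenerate. Then $V$ is built from finitely many handles, whose cores are the negative disc bundles of these orbits \cite{Was}. A subspace on which the Hessian is negative semidefinite contains no complex line. Hence each core has dimension at most $\dim_\C V$. The same argument applies on each $V^H$.
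\end{proof}

\section{The sphere braid groups}

From now on $S^2=\C\cup\{\infty\}$, $n\ge3$, and
\[
X=C(S^2,n),\qquad G=\pi_1(X),\qquad N=n-1,\qquad d=n-3.
\]
The facts about braid groups and mapping class groups recalled here can be found in \cite{Bir,FM}.

Let the unit quaternions $S^3$ act on $S^2$ by rotations, so that $h\in S^1$ acts by $x\mapsto h^2x$. We have $F(S^2,n)\cong\PSL_2(\C)\times\mathcal M_{0,n}$, where the moduli space $\mathcal M_{0,n}$ is aspherical. So the universal cover $\widetilde X$ is a principal $S^3$-bundle over a contractible space, and the $S^3$-action commutes with $G$. The element $-1\in S^3$ acts as a central element $z\in G$ of order two. The quotient $\oG=G/\langle z\rangle$ is the mapping class group of the sphere with $n$ marked points. The abelianization of $G$ is the exponent sum $\varepsilon\colon G\to\Z/2N$.

Adding the point $\infty$ embeds $C(\C,N)$ in $X$. The quotient $\oB$ of the braid group $B_N$ by its full twist is the stabilizer of $\infty$ in $\oG$. Write $\mu_j$ for the group of $j$-th roots of unity, and let
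\[
V_N\subset C(\C,N)
\]
consist of the configurations with sum $0$ and discriminant $1$. This is a smooth aspherical affine variety of dimension $N-2$. It is invariant under $\mu_{N(N-1)}$, and $C(\C,N)$ is $S^1$-equivariantly equivalent to $S^1\times_{\mu_{N(N-1)}}V_N$. The group $\pi_1(V_N)=[B_N,B_N]$ is a subgroup of index $N(N-1)$ in $\oB$. The group $\pi_1(\mathcal M_{0,n})$ has index $N!$ and Euler characteristic $(-1)^N(N-2)!$. Therefore
\begin{equation}\label{eq:chi}
\chi(V_N)=(-1)^N.
\end{equation}

Let $\cC$ be the curve complex of the marked sphere. For $D\subset\oG$, let $\sigma(D)$ be the set of curves with finite $D$-orbit which cross no curve with finite $D$-orbit. This multicurve is the canonical reduction system of $D$. It is non-empty if $D$ is infinite and reducible, that is, infinite and preserving some non-empty multicurve \cite[Chapter 7]{Iva}. The definition gives
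\begin{equation}\label{eq:crs}
D'\subset D\quad\Longrightarrow\quad\sigma(D')\cup\sigma(D)\text{ is a multicurve.}
\end{equation}

Fix $m\ge3$, and put
\[
\mu=\mu_m,\qquad R=(\Z/m)\bigl[s^{\pm1},\,(s^a-1)^{-1}:a\ge1\bigr].
\]
The ring $R$ contains $\Z/m$, so $2\ne0$ in $R$. For a connected $\mu$-space $U$, let $\pi_1^\mu(U)$ be the fundamental group of its Borel construction. An equivariant map $U\to C(\C,N)$ induces a homomorphism $\pi_1^\mu(U)\to\oB$.

\begin{defn}
Let $U$ be an aspherical $\mu$-space which is homotopy equivalent to a finite complex of dimension at most $e$. A \emph{marking of degree $e$} is a class $\alpha\in H^e(\pi_1^\mu(U);M)$, for some $R[\pi_1^\mu(U)]$-module $M$, with the following property: some $\mu$-invariant $R$-linear map $H^e(U;M)\to R$ sends the restriction of $\alpha$ to a unit.
\end{defn}

\begin{lem}\label{lem:rho}
For $N\ge3$ there is a representation $\rho$ of $\oB$ on $R^{N-1}$ such that $\rho(T)-1$ is invertible whenever $T$ is a non-trivial power of a Dehn twist.
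\end{lem}
\begin{proof}
Let $\psi$ be the reduced Burau representation of $B_N$, with parameter $t$. The full twist acts as $t^N$. The twist $T_j$ about a disc containing $j$ points acts as $t^j$ on the submodule carried by that disc, and trivially on the quotient. Thus $(\psi(T_j)-1)(\psi(T_j)-t^j)=0$.

Put $t=s^{1-N}$ and $\rho(b)=s^{e(b)}\psi(b)$, where $e(b)$ is the exponent sum. The full twist now acts trivially, and
\[
\bigl(\rho(T_j)-s^{j(j-1)}\bigr)\bigl(\rho(T_j)-s^{j(j-N)}\bigr)=0 .
\]
For an essential curve we have $2\le j\le N-1$, so both exponents are non-zero. The claim follows from the definition of $R$.
\end{proof}

\begin{prop}\label{prop:burau}
If $m$ divides $N$, then $V_N$ has a marking of degree $N-2$ which vanishes on $\cC$.
\end{prop}
\begin{proof}
Let $A=\pi_1^\mu(V_N)\subset\oB$ and $K=\pi_1(V_N)$. Let $Q$ be an $R[\mu]$-module, regarded as an $A$-module. The stabilizer of a simplex of $\cC$, in $A$ or in $K$, has a normal abelian subgroup generated by the $N(N-1)$-th powers of the twists about its vertices. This subgroup lies in $K$. It contains an element $T$ with $T-1$ invertible on $\rho\otimes Q$, so its cohomology with these coefficients is zero. Hence
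\begin{equation}\label{eq:acyclic}
H^*_A(\cC;\rho\otimes Q)=0,\qquad H^*_K(\cC;\rho\otimes Q)=0 .
\end{equation}

The manifold $V_N$ is the quotient of Teichm\"uller space by $K$. It is therefore the interior of a compact oriented $2d$-manifold whose boundary is equivalent to the Borel construction of $K$ on $\cC$ \cite{Har}. By \eqref{eq:acyclic} and Poincar\'e duality,
\[
H^j(V_N;\rho\otimes Q)\cong H^j_c(V_N;\rho\otimes Q)\cong H_{2d-j}(V_N;\rho\otimes Q).
\]
By Lemma \ref{lem:stein}, $V_N$ has a finite model of dimension $d$. So these groups vanish for $j\ne d$.

The cellular cochains of that model with coefficients in $\rho$ thus form a finite free resolution of $P=H^d(V_N;\rho)$, which stays exact after tensoring with any $R$-module. Hence $P$ is finitely generated and projective. By \eqref{eq:chi}, the trace of its identity map is $N-1$, which equals $-1$ in $R$.

Take $M=\rho\otimes P^*$. Then $H^*(V_N;M)$ is $\End(P)$, concentrated in degree $d$, and so $H^d(A;M)=\End(P)^\mu$. The identity of $P$ is a marking, with the trace as invariant functional. It vanishes on $\cC$ by \eqref{eq:acyclic}.
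\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{A criterion}

Let $n$ be odd and let $m\ge3$ divide $N$. Suppose that $U_1$ and $U_2$ are $\mu$-spaces with markings $\alpha_1,\alpha_2$ of degree $d$. Suppose also that they have equivariant maps to $C(\C,N)$ under which the groups $A_i=\pi_1^\mu(U_i)$ inject into $\oB$. For $i\ge3$ put $U_i=U_2$, $A_i=A_2$ and $\alpha_i=\alpha_2$.

The group
\[
H=\{(h_1,\dots,h_r)\in\mu_{2m}^r: h_2=h_1^{-1}\}
\]
acts freely on $\prod_i(S^3\times U_i)$ by $(a_i,u_i)\mapsto(a_ih_i^{-1},h_i^2u_i)$. Let $Z$ be the quotient. The maps $p_i=a_iu_i$ define a map $Z\to X^r$.

The induced homomorphism from $\Gamma=\pi_1(Z)$ to $G^r$ is injective, because the $A_i$ inject into $\oG$ and $z\neq1$. The element $(-1,\dots,-1)\in H$ acts trivially on the $U_i$. It defines a central element $\zeta\in\Gamma$, whose image is $(z,\dots,z)$. So $\overline\Gamma=\Gamma/\langle\zeta\rangle$ acts on $\Omega$. For $r=2$ this group is
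\[
\Lambda=\{(k_1,k_2)\in A_1\times A_2:\text{the images of $k_1,k_2$ in $\mu$ are mutually inverse}\},
\]
and it acts on $G$. For general $r$, the first two coordinates give compatible maps $\overline\Gamma\to\Lambda$ and $\Omega\to G$.

\begin{lem}\label{lem:isotropy}
If a non-trivial element of $\overline\Gamma$ fixes a point of $\Omega$, then its image in each $A_i$ has infinite order.
\end{lem}
\begin{proof}
Let $\gamma=(\gamma_1,\dots,\gamma_r)\in\Gamma$ fix a point, so that the $\gamma_i$ are conjugate in $G$. Suppose that they have finite order. Write the image of $\gamma$ in $H$ as $(l_1,\dots,l_r)\in(\Z/2m)^r$, with $l_2=-l_1$.

The loop $\gamma_i$ consists of a path in $U_i$ and a rotation through $2\pi l_i/m$. The discriminant is $\mu$-invariant, so its winding number along such paths is a homomorphism $A_i\to\Z$. This homomorphism vanishes on torsion. Only the rotation contributes to the exponent sum, and
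\[
\varepsilon(\gamma_i)=l_i\,N(N-1)/m\in\Z/2N .
\]
As $N$ is even, $N-1$ is a unit modulo $2N$. Therefore $\varepsilon(\gamma_1)=\varepsilon(\gamma_2)$ forces $2l_1=0$ in $\Z/2m$. The image of $\gamma$ in $A_1$ then lies in the torsion-free group $\pi_1(U_1)$, so it is trivial. Thus $\gamma_1\in\{1,z\}$. These elements are central, so all the $\gamma_i$ are equal and $\gamma\in\langle\zeta\rangle$.
\end{proof}

If $m$ divides $j$, let $x\in H^2(\mu_j;\Z/m)$ be the Chern class of the standard character, and let $y\in H^1(\mu_j;\Z/m)$ be reduction modulo $m$. The product $xy$ pulls back to a generator of $H^3(S^3/\mu_j;\Z/m)$. Let $\eta\in H^3(\Lambda;\Z/m)$ be the pull-back of $xy$ along $\Lambda\to A_1\to\mu$.

\begin{prop}\label{prop:criterion}
If $\eta\alpha_1\alpha_2$ vanishes on $\Sing J_k(G)$ for all $k$, then $\TC_r(X)\ge rn-2$ for all $r\ge2$.
\end{prop}
\begin{proof}
We exhibit a non-zero product $\omega\theta$ on $Z$, and then show that $rn-2$ local sections of $\cP$ would force it to vanish.

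\emph{The product.} For $i\ge3$ the character $h_i/h_1$ of $H$ induces a homomorphism $\overline\Gamma\to\mu_{2m}$. Let $\eta_i$ be the corresponding pull-back of $xy$. Put
\[
\theta=\eta\,\eta_3\cdots\eta_r\,\alpha_1\cdots\alpha_r .
\]
This is a cohomology class of $\overline\Gamma$ of degree $3(r-1)+rd=rn-3$.

The quaternion $\mathbf j$ satisfies $h\mathbf jh=\mathbf j$ for $h\in S^1$. So
\[
q=a_2\,\mathbf j\,a_1^{-1}\colon Z\longrightarrow S^3
\]
is well defined. Using $q$ as a coordinate in place of $a_2$ gives $Z=S^3\times Z'$. Here $Z'$ is a bundle with fibre $U_1\times\dots\times U_r$ over the product $B$ of $r-1$ copies of $S^3/\mu_{2m}$, indexed by $1,3,\dots,r$.

On $B$ we have $\eta=2x_1y_1$ and $\eta_i=(x_i-x_1)(y_i-y_1)$. The product of these classes is twice a generator of the top cohomology of $B$. With the coefficients of $\theta$, the group $H^{rn-3}(Z')$ equals
\[
H^{3(r-1)}\bigl(B;H^{rd}(U_1\times\dots\times U_r)\bigr).
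\]
The invariant functionals of the markings map it to $H^{3(r-1)}(B;R)=R$, and they send $\theta$ to twice a unit. So $\theta\ne0$ on $Z'$. If $\omega\in H^3(Z;\Z)$ is the pull-back by $q$ of a generator, then $\omega\theta\ne0$ on $Z$.

\emph{The vanishing.} Put $k=rn-2$, and suppose that $X^r$ is covered by $k$ open sets with sections of $\cP$. Let $\widetilde Z$ be the universal cover of $Z$. The sections and a partition of unity give a $\overline\Gamma$-map
\[
f\colon\widetilde Z/\langle\zeta\rangle\longrightarrow J=J_k(\Omega).
\]
Call a $(k-1)$-simplex of $J$ \emph{free} if its stabilizer is trivial. Let $O_1\subset Z$ be the image of the set where $f$ avoids the barycentres of the free simplices. Let $O_2\subset Z$ be the image of the set where $f$ lies in the interior of a free simplex. These open sets cover $Z$.

By Lemma \ref{lem:isotropy}, $\Sing J$ maps into $\Sing J_k(G)$, so $\theta$ vanishes on $\Sing J$. Since $\theta$ has degree $k-1$, it vanishes on the union of $\Sing J$ and the $(k-2)$-skeleton, by \eqref{eq:dim}. The complement of the barycentres of the free simplices retracts equivariantly onto this union. Hence $\theta$ is zero on $O_1$.

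The set $O_2$ is a disjoint union of open sets $\widetilde O/\langle\zeta\rangle$, where $\widetilde O\subset\widetilde Z$ is the preimage of the interior of one free simplex. Choose lifts $\tilde p_i\colon\widetilde Z\to\widetilde X$ of the $p_i$. The first local section of $\cP$ is defined over $\widetilde O$. It gives a $\zeta$-equivariant homotopy there from $\tilde p_2$ to $g\tilde p_1$, where $g\in G$ is determined by the first vertex of the simplex.

Choose an $S^3$-map $e\colon\widetilde X\to S^3$. The maps $eg\tilde p_1$ and $e\tilde p_2$ have the form $a_1\phi_1(u_1)$ and $a_2\phi_2(u_2)$, where $\phi_i$ is a map from the contractible space $\widetilde U_i$ to $S^3$. It follows that $a_1$ and $a_2$ are homotopic on $\widetilde O$ through maps which change sign under $\zeta$. So on $\widetilde O/\langle\zeta\rangle$ the map $q$ is homotopic to $a_1\mathbf ja_1^{-1}$. The latter takes values in the $2$-sphere of imaginary unit quaternions. Hence $\omega$ is zero on $O_2$.

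Thus $\omega\theta=0$ on $O_1\cup O_2=Z$, a contradiction.
\end{proof}

\subsection{Seven or more points}

\begin{thm}\label{thm:lower}
If $n\ge7$ is odd, then $\TC_r(C(S^2,n))\ge rn-2$.
\end{thm}
\begin{proof}
Take $m=N/2\ge3$. Let $U_2=V_N$, with the marking $\alpha_2$ of Proposition \ref{prop:burau}.

Let $U_1$ be the space of pairs $(c,v)$, where $c\in V_m$ and $v\colon c\to S^1$ is a function. The group $\mu$ rotates both $c$ and the vectors $v(w)$. Map $U_1$ equivariantly to $C(\C,N)$ by replacing each $w\in c$ with the two points $w\pm\delta v(w)$, where $\delta$ is a third of the least distance in $c$.

The projection $U_1\to V_m$ is a bundle of $m$-dimensional tori. It has the equivariant section in which $v(w)$ is the phase of $\prod_{w'\ne w}(w-w')^{-1}$. Push the marking of $V_m$ forward along this section, twisting the coefficients by the orientation character of the fibres. Integration over the fibre recovers the original class. So we obtain a marking $\alpha_1$ of $U_1$, of degree $(m-2)+m=d$.

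To see that $A_1\to\oB$ is injective, form the same torus bundle over all of $C(\C,m)$. Its fundamental group $\Z^m\rtimes B_m$ injects into $B_N$: one strand from each pair recovers the element of $B_m$, and the linking numbers of the pairs detect $\Z^m$. The loop of rotations maps to the full twist, and $A_1$ is a subgroup of the quotient by this loop. This proves injectivity. The group $A_1$ preserves the multicurve surrounding the $m$ pairs, so it is reducible.

For a simplex $\tau$ of $\Sing J_k(G)$, let $D_\tau\subset A_2$ be the projection of its stabilizer in $\Lambda$. This group is infinite by Lemma \ref{lem:isotropy}. It is reducible, because any vertex of $\tau$ conjugates it in $\oG$ to a subgroup of $A_1$. Send the barycentre of $\tau$ to the barycentre of $\sigma(D_\tau)$. By \eqref{eq:crs} this extends linearly over the barycentric subdivision. The result is a map $\Sing J_k(G)\to\cC$, equivariant for $\Lambda\to A_2$.

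Since $\alpha_2$ vanishes on $\cC$, it vanishes on $\Sing J_k(G)$. Now apply Proposition \ref{prop:criterion}.
\end{proof}

\section{Upper bounds}

\begin{thm}\label{thm:upper}
If $n\ge5$ is odd, then $\TC_r(C(S^2,n))\le rn-2$. Moreover $\TC_r(C(S^2,3))\le3r-1$.
\end{thm}

We treat two coverings of $X$ separately.

\subsection{The discriminant covering}

Let $X_1$ be the variety of binary forms of degree $n$ with discriminant $1$. Taking roots makes it a covering of $X$ of degree $2n-2$.

\begin{lem}\label{lem:cover1}
If $n$ is odd, then $\cP^{*(rn-2)}$ has a section over $X_1^r$.
\end{lem}
\begin{proof}
The group $\mathrm{SU}(2)$ acts on $X_1$ with finite stabilizers. Its only involution $-1$ changes the sign of a form. So the stabilizers have odd order and are therefore cyclic.

Suppose that a diagonal element of odd order $j\ge3$ fixes $\sum c_iu^iv^{n-i}\in X_1$. Then $j$ divides $n-2i$ whenever $c_i\ne0$. The roots are simple, so $c_0$ or $c_1$ is non-zero, and $j$ divides $n$ or $n-2$. In the first case a configuration in $X$ invariant under this rotation contains neither pole. In the second case it contains both. Either way the fixed set in $X$ is an unordered configuration space of an annulus, and is connected.

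By Lemma \ref{lem:stein}, $X_1^r$ has an equivariant model whose orbit space has dimension at most $rn-3$. Lemma \ref{lem:inv} now gives the section.
\end{proof}

\subsection{Configurations with a distinguished point}

Let $X_2\to X$ be the covering of degree $n$ in which one point of the configuration is distinguished.

\begin{prop}\label{prop:cover2}
We have $\TC_r(X_2)\le rn-1$ for $n\ge3$, and $\TC_r(X_2)\le rn-2$ for $n\ge5$.
\end{prop}
\begin{proof}
Let $V$ be the $\mu_{N(N-1)}$-equivariant simplicial model of $V_N$ from Lemma \ref{lem:stein}. We have $X_2=\SO(3)\times_{S^1}C(\C,N)$, so we may replace $X_2$ by the $n$-dimensional space
\[
X'=\SO(3)\times_{S^1}C',\qquad C'=S^1\times_{\mu_{N(N-1)}}V .
\]
In this proof $\cP$, $\cO$ and $\Omega$ refer to $X'$.

Besides the left action of $\SO(3)$, the space $X'$ has a commuting action of a circle $T$, which rotates $C'$. Its stabilizers are finite. The fixed set of $\mu_j$ in $C(\C,N)$, for $j\geq2$, is connected or empty, because $N$ modulo $j$ determines whether the origin is occupied. The same then holds for the fixed sets of subgroups of $T$ in $X'$.

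Let $T$ act diagonally on $Z=(X')^r$. This is a compact semialgebraic $T$-space, so it is a $T$-CW complex, and $\dim Z/T\le rn-1$. Lemma \ref{lem:inv} gives the first claim.

Now let $n\ge5$ and $k=rn-1$. We have $\pi_2(X')=0$ and $\dim Z\le k+1$. By Lemma \ref{lem:lift} it is enough to find a section of $\cO^{*k}$ over $Z$. Write $J=J_k(\Omega)$ for the fibre.

For $j\ge2$ the fixed set of $\mu_j$ in $V_N$ has complex dimension at most $N/2-1<d$. So the $d$-simplices of $V$ have trivial stabilizers. It follows that $T$ acts freely at every point of $Z$ which has a coordinate over the interior of a $d$-simplex. The non-free set $Z_s$ thus satisfies $\dim Z_s/T\le k-2$. By Lemma \ref{lem:inv} there is an invariant section over $Z_s$, unique up to homotopy. Away from $Z_s$ the bundle descends to the orbit space. The only obstruction to an invariant section over $Z$ is therefore a class
\[
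o\in H^k(Z/T,Z_s/T;\pi_{k-1}J),
\]
with local coefficients.

\emph{Step 1: $o$ is divisible by two.} Put $Y=C'\times(X')^{r-1}$, with the diagonal action of $S^1\subset\SO(3)$. Then $Z=\SO(3)\times_{S^1}Y$, and $\cO$ is $\SO(3)\times T$-equivariant. So $Z$, together with $\cO$, is glued from two copies of $D^2\times Y$. The clutching function is that of $\SO(3)\to S^2$, namely $\lambda\mapsto\lambda^2$.

Since $\dim Y/T\le k-2$, there is a $T$-invariant section $s$ over $Y$. Extend it constantly over the first copy of $D^2\times Y$. On the boundary of the second copy it becomes the loop of sections $\lambda\mapsto\lambda^2\cdot s$. This is the pull-back of the loop $\lambda\mapsto\lambda\cdot s$ under a map of $(D^2,\partial D^2)$ of degree two. By naturality, the obstruction to extending it invariantly over $D^2\times Y$ is twice the obstruction for that loop. Its image in the cohomology of $(Z/T,Z_s/T)$ is $o$.

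\emph{Step 2: concentrating the obstruction.} Outside a subcomplex of smaller dimension, $Z$ is a disjoint union of open pieces $\SO(3)^r\times\sigma$, where $\sigma$ is a product of $r$ open $d$-simplices. On each piece, the action of $T$ extends to the diagonal right action of $\SO(3)$. Choose a tube
\[
N_\sigma=\SO(3)\times D^{k-2}
\]
around one orbit of this action. Then $N_\sigma/T=S^2\times D^{k-2}$ is simply connected, so $\cO$ is equivariantly trivial over $N_\sigma$.

The quotient of each piece by $T$ is a connected $k$-manifold. Hence the map
\[
\bigoplus_\sigma\pi_{k-1}J=\bigoplus_\sigma H^k(N_\sigma/T,\partial N_\sigma/T;\pi_{k-1}J)\longrightarrow H^k(Z/T,Z_s/T;\pi_{k-1}J)
\]
is onto. Every preimage of $o$ is the family of obstructions of some invariant section defined outside the interiors of the tubes. By Step 1 we can choose a preimage of the form $(2o_\sigma)_\sigma$. Since $J$ is $(k-2)$-connected, the corresponding section is homotopic on $\partial N_\sigma$ to the composite
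\[
\SO(3)\times S^{k-3}\longrightarrow S^2\times S^{k-3}\longrightarrow S^{k-1}\xrightarrow{\ 2\ }S^{k-1}\xrightarrow{\ o_\sigma\ }J ,
\]
in which the second map is the collapse onto the smash product.

\emph{Step 3: extending over the tubes.} The composite of the first two maps factors through a suspension of $\RP^3=\SO(3)\to S^2$, and we are in the stable range. Since $\RP^3$ is parallelizable, it splits stably as $\RP^2\vee S^3$ \cite{Ati}. Its reduced stable cohomotopy in degree two is therefore $\Z/2\oplus\Z/2$. So the composite of the first three maps is null-homotopic. The section extends over every $N_\sigma$, though no longer invariantly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $k=rn-1$ if $n\ge5$, and $k=3r$ if $n=3$. By Lemma \ref{lem:cover1}, the join $\cP^{*k}$ for $X$ has a section over $X_1^r$. By Proposition \ref{prop:cover2} it has one over $X_2^r$, obtained by projecting paths from $X_2$ to $X$. The degrees $(2n-2)^r$ and $n^r$ are coprime because $n$ is odd. The smooth affine variety $X^r$ is equivalent to a finite complex of dimension at most $rn\le2k-3$. Lemma \ref{lem:transfer} completes the proof.
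\end{proof}

\section{Five points and three points}

\subsection{Five points}

For $n=5$ we must take $m=4$. No reducible group then contains the required rotation, so we verify the criterion of Section \ref{sec:lower} in another way.

\begin{thm}\label{thm:five}
$\TC_r(C(S^2,5))\ge5r-2$.
\end{thm}

Finite subgroups of $\oG$ are realized by groups of rotations. For $n=5$ an involution fixes exactly one marked point. This gives the following facts.
\begin{enumerate}
\item[(i)] A finite subgroup with a central involution is cyclic of order $2$ or $4$. In particular, distinct involutions do not commute.
\item[(ii)] A finite subgroup with infinite centralizer has order at most $2$. Indeed, any larger finite subgroup contains a rotation of order $3$, $4$ or $5$, whose quotient sphere has only three special points.
\item[(iii)] A multicurve has at most two components, each cutting off two marked points. No involution fixes two disjoint curves, since it would have three fixed points. No element of order $4$ preserves a non-empty multicurve.
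\end{enumerate}
A pseudo-Anosov element $k$ lies in a unique maximal virtually cyclic subgroup $E(k)$ \cite{McC}. This subgroup contains the centralizer of $k$ and is its own normalizer. Its elements conjugate a suitable power of $k$ to itself or to its inverse. The torsion elements of the centralizer of $k$ form a finite group, so by (ii) at most one of them is an involution.

Forgetting $\infty$ gives a homomorphism $\kappa\colon\oB\to\PSL_2(\Z)$, the quotient of the mapping class group of the four-marked sphere by its normal Klein four-group. The kernel of $\kappa$ is the Fuchsian group of a once-punctured sphere with three cone points of order two. It meets $\pi_1(V_4)$ in a subgroup $\Phi$ of index two. The group $\Phi$ is free of rank two and contains a non-trivial power of a Dehn twist.

For $i=1,2$, let $D_i\subset\PSL_2(\Z)$ be the infinite dihedral group generated by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and its conjugate by $\left(\begin{smallmatrix}1&i\\0&1\end{smallmatrix}\right)$. The product $\varphi_i$ of the two generators has trace $\pm3$ for $i=1$ and $\pm6$ for $i=2$. The eigenvalues lie in $\mathbb Q(\sqrt5)$ and $\mathbb Q(\sqrt2)$ respectively. So no non-trivial power of $\varphi_1$ is conjugate to a power of $\varphi_2$.

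The group $A_i=\kappa^{-1}(D_i)$ lies in $\pi_1^\mu(V_4)$ and maps onto $\mu=\mu_4$, with kernel $\Phi\rtimes\langle\varphi_i\rangle$. Let $U_i$ be the covering of $V_4$ which corresponds to this kernel. It is a $\mu$-space with $\pi_1^\mu(U_i)=A_i$. By Lemma \ref{lem:stein} it has an equivariant model of dimension two. Every involution of $A_i$ maps to $-1\in\mu$, and hence lies in $\ker\kappa$.

\begin{lem}\label{lem:mark5}
$U_i$ has a marking $\alpha_i=\alpha_i'\alpha_i''$ of degree two, where $\alpha_i'$ is pulled back from a class of degree one on $D_i$.
\end{lem}
\begin{proof}
Let $R^-$ be the sign module of $D_i$. The affine action of $D_i$ on $\Z$ gives a class $\alpha_i'\in H^1(D_i;R^-)$ which restricts to a generator on $\langle\varphi_i\rangle$.

By Lemma \ref{lem:rho}, $H^0(\Phi;\rho\otimes Q)=0$ for every $R$-module $Q$. As in Proposition \ref{prop:burau}, the module $P=H^1(\Phi;\rho)$ is therefore projective, and its identity has trace $3$. The group $A_i/\Phi$ acts on $P$. For $M=\rho\otimes P^*$ we have $H^1(A_i;M)=\End(P)^{A_i/\Phi}$. Let $\alpha_i''$ be the identity of $P$.

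The trace gives an invariant map
\[
H^2(U_i;R^-\otimes M)=H^1(\langle\varphi_i\rangle;R^-\otimes\End P)\longrightarrow R .
\]
It sends $\alpha_i'\alpha_i''$ to $\pm3$, a unit.
\end{proof}

\begin{lem}\label{lem:star}
Let $k_i\in A_i$ have infinite order and commute with an involution $\iota_i\in A_i$. Then $k_i$ is pseudo-Anosov. If this holds for both $i=1$ and $i=2$, then $k_1$ and $k_2$ are not conjugate in $\oG$.
\end{lem}
\begin{proof}
The centralizer of $\iota_i$ in the Fuchsian group $\ker\kappa$ is finite. So $\kappa(k_i)$ is a non-trivial power of $\varphi_i$.

The multicurve $\sigma(\langle k_i\rangle)$ is $\iota_i$-invariant. It contains no curve cutting off $\infty$ and one other point, because such a curve crosses its image under $\iota_i$. It contains no other curve either, because such a curve survives forgetting $\infty$, whereas $\varphi_i$ is hyperbolic. Thus $k_i$ is pseudo-Anosov.

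Suppose that $gk_1g^{-1}=k_2$. The centralizer of $k_2$ has only one involution, so $g\iota_1g^{-1}=\iota_2$. Then $g$ fixes $\infty$, and $\kappa(k_1)$ is conjugate to $\kappa(k_2)$. This contradicts the choice of the $\varphi_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
By Proposition \ref{prop:criterion}, it suffices to show that the class $\eta\alpha_1\alpha_2$, of degree seven, vanishes on $\Sing J_l(G)$ for every $l$.

\emph{Step 1: a map to a $2$-complex.} Consider a simplex of $\Sing J_l(G)$. Let $S\subset\oG$ be the image of its vertices, choose $g\in S$, and put $D=\langle g^{-1}S\rangle$. This group does not depend on $g$. By Lemma \ref{lem:isotropy} there is an element $k\in A_1$ of infinite order which commutes with $D$ and satisfies $gkg^{-1}\in A_2$. So exactly one of the following cases occurs, and we label the simplex accordingly.
\begin{enumerate}
\item[(a)] $D$ is trivial. The label is $g$.
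\item[(b)] $D$ has order two. The label is the coset $gD$.
\item[(c)] $D$ is infinite and $k$ is pseudo-Anosov. Then $D\subset E=E(k)$, and $D$ determines $E$. The label is the coset $gE$.
\item[(d)] $D$ is infinite and reducible. The label is $(b,gb)\in\cC\times\cC$, where $b$ is the barycentre of $\sigma(D)$.
\end{enumerate}

Let $L_a,L_b,L_c$ be the discrete sets of labels of the first three kinds. Let $L_d$ be the graph formed by all points $(b,gb)$ with $b\in\cC$ and $g\in\oG$, with its edges subdivided at their midpoints. By \eqref{eq:crs}, the labels extend linearly over the barycentric subdivision to a $\Lambda$-map
\[
\Sing J_l(G)\longrightarrow L_a*L_b*(L_c\sqcup L_d).
\]
Let $W$ be the smallest subcomplex containing its image.

If a chain of faces has a label of kind (b), then its multicurves $\sigma(D)$ are all invariant under one involution. By \eqref{eq:crs} and (iii) they coincide. Therefore $\dim W\le2$, and every $2$-simplex of $W$ contains a vertex of $L_b$ or an edge of $L_d$. We show that $\eta\alpha_1\alpha_2$ vanishes on $W$.

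\emph{Step 2: reduction to fixed sets.} The group $\Lambda$ acts properly on a contractible $4$-complex $\widetilde U$, the product of the universal covers of the models of $U_1$ and $U_2$. Finite subgroups of $\Lambda$ embed in $\mu_4$. So $\Sing(W\times\widetilde U)$ is the disjoint union of the sets $W^\tau\times\widetilde U^\tau$, where $\tau=(\iota_1,\iota_2)$ runs over the involutions of $\Lambda$. Since $\dim(W\times\widetilde U)\le6$, by \eqref{eq:dim} it is enough to show that our class is zero in $H^7_{\Cent(\tau)}(W^\tau)$ for every $\tau$. Here $\Cent(\tau)$ is the centralizer in $\Lambda$.

Our class is a multiple of $\alpha_1'\alpha_2'$. On $\Cent(\tau)$, this class of degree two is pulled back from $\Cent(\tau)/\langle\tau\rangle$. It therefore suffices to prove that $W^\tau$ is at most one-dimensional and that $\Cent(\tau)/\langle\tau\rangle$ acts freely on it.

\emph{Step 3: the fixed sets.} Suppose that $\tau$ fixes a label $gD$ of kind (b). By (i), $D=\langle\iota_1\rangle$ and $\iota_2=g\iota_1g^{-1}$. Then $k$ and $gkg^{-1}$ contradict Lemma \ref{lem:star}. By (iii), $\tau$ fixes no edge of $L_d$. Hence $\dim W^\tau\le1$.

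Now let $(h_1,h_2)\in\Cent(\tau)$ fix a vertex of $W^\tau$. It is enough to show that $h_i\in\langle\iota_i\rangle$ for $i=1,2$, since then $(h_1,h_2)\in\langle\tau\rangle$.

For a vertex in $L_a$, the elements $h_1$ and $h_2$ are conjugate. They have finite order by Lemma \ref{lem:star}. The homomorphism $\oG\to\Z/4$ induced by $\varepsilon$ restricts on both groups $A_i$ to the same identification of their quotient $\mu$ with $\Z/4$. It takes opposite values on $h_1$ and $h_2$, so they cannot have order four. Now use (i).

For a vertex in $L_d$, each $h_i$ preserves a multicurve. It has finite order by Lemma \ref{lem:star}, and lies in $\langle\iota_i\rangle$ by (i) and (iii).

For a vertex $gE$ in $L_c$, the elements $h_1$, $\iota_1$, $g^{-1}h_2g$ and $g^{-1}\iota_2g$ lie in $E$. Replace $k$ by a power which every element of $E$ centralizes or inverts. Suppose that one of the two involutions centralized $k$. It would be the only involution to do so, hence central in $E$, and by (i) it would equal the other one. This contradicts Lemma \ref{lem:star}. So both involutions invert $k$. Their centralizers in $E$ are then finite. They have no elements of order four, because squares in $E$ centralize $k$. By (i), $h_i\in\langle\iota_i\rangle$.
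\end{proof}

\subsection{Three points}

\begin{thm}\label{thm:three}
$\TC_r(C(S^2,3))\ge3r-1$.
\end{thm}
\begin{proof}
The orbit of the configuration $\{1,-1,\infty\}$ defines a map from the lens space $L=S^3/\mu_4$ to $X$. The composite of $\pi_1(L)\to G$ with $\varepsilon\colon G\to\Z/4$ is an isomorphism.

Suppose that $\TC_r(X)<k$. Applying $\varepsilon$ to a section of $\cO^{*k}$ over $L^r$ shows that the map from $L^r$ to the classifying space of $\Pi=(\Z/4)^r/\Delta$ factors through the $(k-1)$-dimensional complex $J_k(\Pi)/\Pi$. With $\Z/4$ coefficients, the class
\[
(x_2-x_1)^2\prod_{i\ge3}(x_i-x_1)\prod_{i\ge2}(y_i-y_1)
\]
comes from $\Pi$ and has degree $3r-1$. On $L^r$ it equals $-2x_1\cdots x_r\prod_{i\ge2}(y_i-y_1)$. This is non-zero, as the coefficient of $x_1\cdots x_r\,y_2\cdots y_r$ shows. Hence $k\ge3r$.
\end{proof}

\section{Conclusions}

Theorem \ref{thm:main} and the results of \cite{CF,GG} give
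\[
\TC_r(C(S^2,n))=\TC_r(F(S^2,n))+1
\]
for all odd $n\ge5$ and all $r\ge2$. For three points the difference is two. The proof of Proposition \ref{prop:cover2} accounts for this exception. When $n=3$, the space $V_2$ is a single point fixed by a half turn, so the top cells are not permuted freely.

Even values of $n$ and the projective plane are not treated here. Proposition \ref{prop:cover2} holds for either parity. The passage from $X_2$ to $X$ needs $n$ to be odd, both in Lemma \ref{lem:cover1} and for the coprimality of the two degrees.

\end{document}
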